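\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfp}{\mathbf p}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sP}{\mathscr P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\title{A Short Proof of the KPZ Limit of Open ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corwin and Shen proved that the height function of weakly asymmetric ASEP with
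reservoirs, on an interval or a half line, converges to the KPZ equation with
Neumann boundary conditions. We give a short, self-contained proof of their
theorem. The limiting noise is identified by applying It\^o's formula to the
square of the G\"artner transform, which replaces the Bertini--Giacomin key
estimate. Tightness uses only the reflected simple random walk, so the discrete
Robin heat kernel never appears. One argument covers both geometries and all
real boundary parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The open asymmetric simple exclusion process (ASEP) describes particles driven
through a channel that exchanges mass with reservoirs at its ends. When the drive
is weak and the reservoir densities are close to $1/2$, its height function
fluctuates according to the Kardar--Parisi--Zhang (KPZ) equation with Neumann
boundary conditions. This is a theorem of Corwin and Shen \cite{CS}. Its precise
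form is that the exponentiated height function $Z$ converges to the solution of
the stochastic heat equation (SHE) with Robin boundary conditions.

This paper gives a short proof of that theorem. We keep the plan of Bertini and
Giacomin \cite{BG}: derive a lattice SHE for $Z$, prove tightness, and identify
limit points by a martingale problem. Two steps account for most of the length of
\cite{CS}, and we replace both.

The first is the identification of the noise. If the asymmetry is $\sqrt\e$ and
$\eta(x)=\pm1$ are the occupation variables, the martingale driving $Z(x)$ has
bracket density
\[
V(x)\approx\e\,\big(1-\eta(x)\eta(x+1)\big)\,Z(x)^2 .
\]
One must show that $V$ may be replaced by $\e Z^2$ in space-time averages. We
observe that $V$ is the It\^o correction in the equation for $Z^2$. That equation
also contains the squared discrete gradient of $Z$, with the opposite sign. Since
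$\eta^2=1$, the squared gradient is $\e Z^2$ to leading order for \emph{every}
configuration. Hence, up to small corrections that we compute exactly,
\begin{equation}\label{e:idea}
(V-\e Z^2)\,dt\;\approx\; d(Z^2)-\tfrac12\Delta(Z^2)\,dt-d(\text{martingale}).
\end{equation}
After summation against a test function, a fourth moment bound on $Z$ shows that
each term on the right is negligible. The whole argument is
Lemma~\ref{l:square} and Proposition~\ref{p:key}.

The second is the analysis of the discrete Robin heat kernel. Since
\eqref{e:idea} involves no kernel, we need one only for moment bounds. For these
we can view the Robin condition as the Neumann condition plus a potential at the
endpoints, and put the potential in the source term. The remaining kernel is that
of a reflected random walk. This view of the Robin condition is classical, and
boundary potentials appear in the study of the continuum open KPZ equation in
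\cite{DGR}.

\subsection{Existing proofs for open and half line ASEP}

The proof in \cite{CS} treats boundary parameters $A,B\ge0$. It estimates the
discrete Robin kernel by a recursive image method and Sturm--Liouville theory. To
identify the noise, it proves a Green's function identity for products of kernel
gradients, deduces that an associated integral operator is a strict contraction,
and iterates an inequality for conditional expectations of products of gradients
of $Z$. Parekh \cite{Par} extended the theorem to real $A,B$ and to narrow wedge
data, and replaced the Green's function analysis by further kernel estimates.
These two papers are the closest to ours.

Gon\c calves, Perkowski and Simon \cite{GPS} treated a stationary case with
product invariant measure by energy solutions. Yang allowed longer jumps
\cite{Y1} and general reservoir rates \cite{Y2}, combining Robin kernels with
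local equilibrium estimates. We recover the theorems of \cite{CS} in full,
together with the extension to real $A,B$ from \cite{Par}. We do not discuss
narrow wedge data or the more general models.

\subsection{Existing proofs on the full line}

The linearizing transform is due to G\"artner \cite{Gar}; its boundary version is
in \cite{GLM,CS}. On $\Z$, the replacement of $V$ by $\e Z^2$ was first justified
by the ``key estimate'' of \cite{BG}, which is the iteration adapted in
\cite{CS,Par}. Dembo and Tsai \cite{DT} used hydrodynamic estimates instead.
Corwin, Ghosal, Shen and Tsai \cite[Appendix~A]{CGST} gave a third argument,
based on two-particle duality and contour integral formulas for the two-particle
semigroup. That argument also uses the evolution of quadratic expressions in $Z$.
We need only the diagonal expression $Z(x)^2$, and we never solve its equation.
We have not found this use of \eqref{e:idea} in the literature.

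The remaining steps are standard in outline, and we include their proofs. The
moment estimates follow the pattern of \cite{BG,DT}, and the passage from the
martingale problem to the SHE follows \cite{Wal,KS,BG}.

\subsection*{Outline}
Section~\ref{s:def} sets up the models and states the theorem.
Section~\ref{s:gartner} derives the lattice SHE, and Section~\ref{s:tight} proves
moment bounds and tightness. Section~\ref{s:main} makes \eqref{e:idea} precise
and identifies the limit.

\section{The models and the main result}\label{s:def}

\begin{definition}[ASEP-H and ASEP-B]
Particles occupy sites of $\{1,2,\dots\}$ in ASEP-H, and of $\{1,\dots,N\}$ in
ASEP-B, with at most one per site. Put $\eta_t(x)=1$ if $x$ is occupied at time
$t$, and $\eta_t(x)=-1$ otherwise. Subject to exclusion, particles step right at
rate $p$ and left at rate $q$. At site $1$ they are created at rate $\alpha$ and
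removed at rate $\gamma$. In ASEP-B they are also created at rate $\delta$ and
removed at rate $\beta$ at site $N$.
\end{definition}

\begin{definition}[Height function]
Let $\Lambda=\Z_{\ge0}$ and $I=[0,\infty)$ for ASEP-H, and let
$\Lambda=\{0,\dots,N\}$ and $I=[0,1]$ for ASEP-B. The \emph{bulk} is $\Lambda$
without its endpoints. For $x\in\Lambda$ put
$h_t(x)=h_t(0)+\sum_{y=1}^x\eta_t(y)$. Here $h_t(0)$ starts at $0$, rises by $2$
at each removal at site $1$, and falls by $2$ at each creation there.
\end{definition}

We treat the two models together. For ASEP-H, all terms and conditions referring
to the right endpoint are to be omitted.

\begin{definition}[Weakly asymmetric scaling]
Fix $A,B\in\R$ and let $\e>0$ be small, with $\e=1/N$ for ASEP-B. Set
$p=\frac12e^{\sqrt\e}$, $q=\frac12e^{-\sqrt\e}$, $\mu_A=1-\e A$, $\mu_B=1-\e B$,
and
\begin{equation}\label{e:rates}
\alpha=p\,\frac{p-\mu_A/2}{p-q},\quad
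\gamma=q\,\frac{\mu_A/2-q}{p-q},\quad
\beta=p\,\frac{p-\mu_B/2}{p-q},\quad
\delta=q\,\frac{\mu_B/2-q}{p-q}.
\end{equation}
\end{definition}

Since $\sqrt{pq}=\frac12$, these are the rates of \cite{CS}. All six lie in
$(0,1)$ when $\e$ is small.

\begin{definition}[G\"artner transform and scaled process]
With $\nu=p+q-1$, put
\[
Z_t(x)=e^{\sqrt\e\,h_t(x)+\nu t},\qquad
\cZ^\e_T(X)=Z_{\e^{-2}T}(\e^{-1}X)\quad(X\in I),
\]
where $Z_t$ is interpolated linearly between the points of $\Lambda$.
\end{definition}

Write $\|\cdot\|_n=(\E|\cdot|^n)^{1/n}$, and fix an arbitrary time horizon
$\bar T>0$.

\begin{assumption}[Near equilibrium initial data]\label{a:ic}
There are $u\in(0,\frac12)$, $n>4/u$ and $a,C\ge0$ such that, for all $\e$ and
all $x,x'\in\Lambda$,
\[
\|Z_0(x)\|_n\le Ce^{a\e x},\qquad
\|Z_0(x)-Z_0(x')\|_n\le C(\e|x-x'|)^u e^{a\e(x+x')}.
\]
\end{assumption}

In \cite{CS} these bounds are assumed for every $u\in(0,\frac12)$ and every $n$.
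We need just one pair $(u,n)$, which is fixed from now on. Note that $n>8$. For
ASEP-B the exponential factors are bounded and play no role.

\begin{definition}[Mild solution]\label{d:mild}
Let $\sP_T(X,Y)$ be the heat kernel of $\frac12\partial_X^2$ on $I$ with the
Robin conditions
\begin{equation}\label{e:robin}
\varphi'(0)=A\varphi(0),\qquad \varphi'(1)=-B\varphi(1).
\end{equation}
Let $W$ be a cylindrical Wiener process on $L^2(I)$, independent of $\sZ_0$. A
\emph{mild solution} of the SHE
$\partial_T\sZ=\frac12\partial_X^2\sZ+\sZ\dot W$ is a continuous field on
$[0,\bar T]\times I$, adapted to the filtration generated by $\sZ_0$ and $W$,
such that
\begin{equation}\label{e:mild}
\sZ_T(X)=\int_I\sP_T(X,Y)\sZ_0(Y)\,dY
+\int_0^T\!\!\int_I\sP_{T-S}(X,Y)\sZ_S(Y)\,W(dS\,dY).
\end{equation}
As in \cite{CS}, uniqueness is understood among fields with
$\sup_{T,X}e^{-bX}\|\sZ_T(X)\|_2<\infty$ for some $b$.
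\end{definition}

The Hopf--Cole solution of the KPZ equation with Neumann boundary conditions is
by definition $\log\sZ$.

\begin{remark}\label{r:kernel}
Proposition~\ref{p:mild}, and no other step, uses the following classical
properties of the continuum kernel.
\begin{enumerate}
\item[(P1)] For $T>0$, $\sP$ is smooth and symmetric, and satisfies the heat
equation and \eqref{e:robin} in each space variable. On the half line, $\sP$ and
its derivatives have Gaussian decay in $Y$, locally uniformly in $T>0$.
\item[(P2)] $|\sP_T(X,Y)|\le CT^{-1/2}e^{-(X-Y)^2/2T}$ for $T\le\bar T$, and
$\int_I\sP_T(X,Y)\,dY\to1$ as $T\to0$.
\end{enumerate}
Property (P1) follows from the eigenfunction expansion on $[0,1]$. On the half
line it follows from the formula
$\sP_T(X,Y)=G_T(X-Y)+G_T(X+Y)-2A\int_0^\infty e^{-AU}G_T(X+Y+U)\,dU$, where $G$ is
the Gaussian kernel; see \cite[Chapter~XIV]{CJ}. Property (P2) holds for the
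Neumann kernel $\sP^0$ by reflection. It passes to $\sP$ on iterating
\[
\sP_T(X,Y)=\sP^0_T(X,Y)-\frac12\int_0^T
\big[A\sP^0_{T-S}(X,0)\sP_S(0,Y)+B\sP^0_{T-S}(X,1)\sP_S(1,Y)\big]dS,
\]
because the $k$th correction is at most
$C^{k+1}T^{(k-1)/2}e^{-(X-Y)^2/2T}/\Gamma(\frac{k+1}2)$ in absolute value.
\end{remark}

We give $C(I)$ the topology of locally uniform convergence. The following
statement contains both main theorems of \cite{CS}.

\begin{theorem}\label{t:main}
Consider ASEP-H or ASEP-B with $A,B\in\R$. Suppose that Assumption~\ref{a:ic}
holds and that $\cZ^\e_0$ converges in law in $C(I)$ to $\sZ^{ic}$. Then, as
$\e\to0$, $\cZ^\e$ converges in law in the Skorokhod space $D([0,\bar T],C(I))$
to the unique mild solution of the SHE with boundary conditions \eqref{e:robin}
and initial data $\sZ^{ic}$.
\end{theorem}

Below, $\e$ is sufficiently small and microscopic times lie in
$[0,\e^{-2}\bar T]$. Constants $C$ may depend on $A,B,\bar T$, on the constants
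in Assumption~\ref{a:ic}, and on any test function in use. They do not depend on
$\e$ or on the space and time variables.

\section{The G\"artner transform and the lattice SHE}\label{s:gartner}

Write $y\sim x$ if $x,y\in\Lambda$ and $|x-y|=1$. Define the Neumann Laplacian,
which is a symmetric operator, and the boundary potential by
\[
\Delta f(x)=\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad
\kappa(x)=A\mathbf 1_{x=0}+B\mathbf 1_{x=N}.
\]

Call $x\in\Lambda$ a \emph{peak} if $h(y)<h(x)$ for all $y\sim x$, and a
\emph{valley} if $h(y)>h(x)$ for all $y\sim x$. Let $\chi^-_t(x)$ and
$\chi^+_t(x)$ be the respective indicators. A peak falls by $2$ at rate $c^-(x)$
and a valley rises by $2$ at rate $c^+(x)$, where $(c^-,c^+)$ is $(p,q)$ in the
bulk, $(\alpha,\gamma)$ at $0$, and $(\beta,\delta)$ at $N$. We realize these
moves with independent Poisson clocks $\xi^\pm(x)$ of rates $c^\pm(x)$. At each
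site, for $k=1,2$,
\begin{equation}\label{e:power}
\begin{aligned}
d(Z_t^k)&=Z_t^k\Big[k\nu+\sum_\pm c^\pm\chi^\pm_t(e^{\pm2k\sqrt\e}-1)\Big]dt
+dM^{(k)}_t,\\
dM^{(k)}_t&=Z_{t-}^k\sum_\pm\chi^\pm_{t-}(e^{\pm2k\sqrt\e}-1)
\,(d\xi^\pm_t-c^\pm dt).
\end{aligned}
\end{equation}
The martingales at different sites are orthogonal, and
\begin{equation}\label{e:bracket}
\tfrac{d}{dt}\langle M^{(k)}(x)\rangle_t\le C\e Z_t(x)^{2k}.
\end{equation}
We write $M=M^{(1)}$ and $V_t(x)=\frac d{dt}\langle M(x)\rangle_t$.

The number $J$ of rings at $x$ during $(s,t]$ is Poisson with mean at most
$2(t-s)$, and is independent of $Z_s$. Clearly
\begin{equation}\label{e:crude}
\sup_{s\le r\le t}|Z_r(x)-Z_s(x)|\le Z_s(x)\big(e^{2\sqrt\e J+\nu(t-s)}-1\big).
\end{equation}
Taking $s=0$ shows that, for each fixed $\e$,
\begin{equation}\label{e:m}
m_t:=\sup_{r\le t,\ y\in\Lambda}e^{-a\e y}\|Z_r(y)\|_n<\infty .
\end{equation}
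Thus the $M^{(k)}(x)$ are square integrable. This bound also justifies the
infinite sums and the summations by parts below.

\begin{lemma}[\cite{Gar,GLM,CS}]\label{l:she}
At every site of $\Lambda$, $\;dZ_t=\frac12(\Delta-\e\kappa)Z_t\,dt+dM_t$.
\end{lemma}

\begin{proof}
For $k=1$, the square bracket in \eqref{e:power} is
$p+q-1+(p-q)(c^+\chi^+/q-c^-\chi^-/p)$. By \eqref{e:rates} it takes the values
\[
\begin{array}{c|ccc}
&\text{peak}&\text{valley}&\text{neither}\\\hline
\text{bulk}&2q-1&2p-1&p+q-1\\
\text{endpoint}&q-\frac12-\frac12\e\kappa&p-\frac12-\frac12\e\kappa&
\end{array}
\]
The ratio $Z(y)/Z(x)$ is $2p$ for a higher neighbor $y$ and $2q$ for a lower one.
So in each case the entry equals $\frac12(\Delta-\e\kappa)Z(x)/Z(x)$.
\end{proof}

\section{Tightness}\label{s:tight}

\subsection{Estimates of the Neumann heat kernel}

Let $x\mapsto x^\star$ be the map from $\Z$ to $\Lambda$ that fixes $\Lambda$ and
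is invariant under the reflections $x\mapsto-1-x$ and $x\mapsto2N+1-x$. It is
$1$-Lipschitz. Let $R$ be the simple random walk on $\Z$ started at $0$, with
rate $\frac12$ in each direction. Then $(x+R_t)^\star$ is the Markov chain with
generator $\frac12\Delta$. Let $\bfp_t(x,y)$ be its transition probability, so
that $\bfp_tf(x)=\E f((x+R_t)^\star)$.

\begin{lemma}\label{l:kernel}
Fix $b\ge0$. For $0<t\le\e^{-2}\bar T$ and $x,x',y\in\Lambda$,
\begin{gather}
\E e^{b\e|R_t|}\le C_b,\qquad
\sum_y\bfp_t(x,y)e^{b\e y}\le C_be^{b\e x},\label{e:k1}\\
\bfp_t(x,y)\le C(1\wedge t^{-1/2}),\qquad
|\bfp_t(x,y)-\bfp_t(x',y)|\le C|x-x'|^{2u}t^{-1/2-u}.\label{e:k2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\E e^{\pm b\e R_t}=e^{t(\cosh(b\e)-1)}\le C_b$ and
$(x+R_t)^\star\le x+|R_t|$. This gives \eqref{e:k1}. By Fourier inversion,
\[
\bfp_t(x,y)=\int\big[\cos(\theta(x-y))+\cos(\theta(x+y+1))\big]
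e^{-t(1-\cos\theta)}\,\sigma(d\theta),
\]
where $\sigma$ is the uniform probability measure on $(-\pi,\pi]$ for ASEP-H, and
on $(-\pi,\pi]\cap\frac{\pi}{N+1}\Z$ for ASEP-B. There
$1-\cos\theta\ge\theta^2/5$. Hence, for $v\in[0,1]$,
\[
\int|\theta|^ve^{-t(1-\cos\theta)}\sigma(d\theta)
\le Ct^{-v/2}\int e^{-t\theta^2/10}\sigma(d\theta)
\le Ct^{-v/2}(\e+t^{-1/2})\le Ct^{-(1+v)/2}.
\]
Taking $v=0$ gives the first bound in \eqref{e:k2}. For the second, take $v=2u$
and use $|\cos z-\cos z'|\le2|z-z'|^{2u}$.
\end{proof}

\subsection{Moment bounds and tightness}

\begin{proposition}\label{p:moments}
For $x,x'\in\Lambda$ and $s,t\in[0,\e^{-2}\bar T]$,
\begin{align}
\|Z_t(x)\|_n&\le Ce^{a\e x},\label{e:unif}\\
\|Z_t(x)-Z_t(x')\|_n&\le C(\e|x-x'|)^ue^{a\e(x+x')},\label{e:space}\\
\|Z_t(x)-Z_s(x)\|_n&\le C(\e^2(t-s))^{u/2}e^{2a\e x}
\qquad\text{if }t-s\ge1.\label{e:time}
\end{align}
\end{proposition}

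Before proving these bounds we deduce tightness from them.

\begin{proposition}\label{p:tight}
Every sequence $\e\to0$ has a subsequence along which $\cZ^\e$ converges in law
in $D([0,\bar T],C(I))$ to a continuous process.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:moments} with horizon $\bar T+1$. Let $\tilde\cZ^\e$ be
obtained by interpolating $Z$ linearly between integer times and then rescaling.
On any compact rectangle $Q\subset[0,\bar T]\times I$,
\[
\|\tilde\cZ^\e_T(X)\|_n\le C,\qquad
\|\tilde\cZ^\e_T(X)-\tilde\cZ^\e_{T'}(X')\|_n
\le C\big(|T-T'|+|X-X'|\big)^{u/2}.
\]
Since $nu/2>2$, Kolmogorov's criterion \cite[Corollary~16.9]{Kal} shows that
$\tilde\cZ^\e$ is tight in $C([0,\bar T],C(I))$.

The rectangle $Q$ corresponds to $O(\e^{-3})$ pairs of a site and a unit time
interval. By \eqref{e:crude} and \eqref{e:unif}, the oscillation of $Z$ on each
pair has $L^n$ norm at most $C\sqrt\e$. Therefore
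$\E\sup_Q|\cZ^\e-\tilde\cZ^\e|^n\le C\e^{n/2-3}\to0$.
\end{proof}

Put $dF_r(y)=dM_r(y)-\frac12\e\kappa(y)Z_r(y)\,dr$. Lemma~\ref{l:she} reads
$dZ=\frac12\Delta Z\,dt+dF$, so Duhamel's formula gives, for $s\le t$,
\begin{equation}\label{e:duhamel}
Z_t(x)=\bfp_{t-s}Z_s(x)+\int_s^t\sum_y\bfp_{t-r}(x,y)\,dF_r(y).
\end{equation}
One estimate for such integrals yields all three moment bounds. Recall $m_t$ from
\eqref{e:m}, and write $|f|_\infty=\sup_y|f(y)|$.

\begin{lemma}\label{l:integral}
Let $x'\le x$ be points of $\Lambda$, and let $f$ be deterministic with
$|f_r(y)|\le\bfp_r(x,y)+\bfp_r(x',y)$. Then
\[
\Big\|\int_s^t\sum_yf_{t-r}(y)\,dF_r(y)\Big\|_n^2
\le C\e\,e^{2a\e x}\Big(m_t^2+\int_0^{t-s}|f_r|_\infty\,m_{t-r}^2\,dr\Big).
\]
\end{lemma}

\begin{proof}
We use Kunita's inequality \cite[Theorem~4.4.23]{App}: for $n\ge2$, independent
Poisson processes $\xi_i$ of rates $c_i$, and predictable $H_i$,
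\[
\E\Big|\sum_i\int H_i\,(d\xi_i-c_i\,dr)\Big|^n
\le C_n\E\Big(\sum_ic_i\int H_i^2\,dr\Big)^{n/2}
+C_n\E\sum_ic_i\int|H_i|^n\,dr .
\]
By \eqref{e:power} and Minkowski's inequality, the $dM$ part of our integral
therefore has squared $L^n$ norm at most $C\e(L_2+L_n^{2/n})$, where
\[
L_k:=\int_0^{t-s}\sum_y|f_r(y)|^k\|Z_{t-r}(y)\|_n^k\,dr
\le Ce^{ka\e x}\int_0^{t-s}|f_r|_\infty^{k-1}m_{t-r}^k\,dr .
\]
The last inequality follows from \eqref{e:k1}. The bound on $L_2$ has the
required form. By \eqref{e:k2}, $|f_r|_\infty\le C(1\wedge r^{-1/2})$. Since
$n>3$, it follows that $L_n^{2/n}\le Ce^{2a\e x}m_t^2$.

The potential $\kappa$ is supported on at most two sites, at which
$e^{a\e y}\le e^a$. So the remaining part of the integral has $L^n$ norm at most
$C\e\int_0^{t-s}|f_r|_\infty m_{t-r}\,dr$. Its square obeys the claimed bound by
Cauchy--Schwarz, because $\e\int_0^{t}|f_r|_\infty\,dr\le C\e\sqrt t\le C$.
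\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:moments}]
\emph{Uniform bound.} Take $s=0$ in \eqref{e:duhamel}. Assumption~\ref{a:ic},
\eqref{e:k1}, and Lemma~\ref{l:integral} with $f_r=\bfp_r(x,\cdot)$ give
\[
e^{-2a\e x}\|Z_t(x)\|_n^2\le C+C\e m_t^2+C\e\int_0^tr^{-1/2}m_{t-r}^2\,dr .
\]
The right side is nondecreasing in $t$, so it also bounds $m_t^2$. For $K>0$ let
$m_*=\sup_{t\le\e^{-2}\bar T}e^{-K\e^2t}m_t^2$, which is finite by \eqref{e:m}.
Since $\e\int_0^\infty r^{-1/2}e^{-K\e^2r}dr=\sqrt{\pi/K}$, we obtain
\[
m_*\le C+C(\e+K^{-1/2})\,m_*,
\]
with $C$ independent of $K$. Fix $K$ large. Then $m_*\le2C$ for all small $\e$,
which proves \eqref{e:unif}. From now on we may use $m_t\le C$.

\emph{Spatial increments.} Let $x'<x$, and again take $s=0$. Use the same walk
$R$ for both starting points. As $\star$ is $1$-Lipschitz,
Assumption~\ref{a:ic} gives
\[
\|\bfp_tZ_0(x)-\bfp_tZ_0(x')\|_n
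\le C(\e|x-x'|)^ue^{a\e(x+x')}\,\E e^{2a\e|R_t|},
\]
and the expectation is bounded by \eqref{e:k1}. For the integral terms apply
Lemma~\ref{l:integral} with $f_r=\bfp_r(x,\cdot)-\bfp_r(x',\cdot)$. By
\eqref{e:k2}, their difference has squared norm at most
\[
C\e\,e^{2a\e x}\big(1+|x-x'|^{2u}t^{1/2-u}\big)\le Ce^{2a\e x}(\e|x-x'|)^{2u}.
\]

\emph{Time increments.} Use \eqref{e:duhamel} from time $s$, and put
$\tau=t-s\ge1$. By \eqref{e:space}, Cauchy--Schwarz, \eqref{e:k1} and
$\E R_\tau^2=\tau$,
\[
\|\bfp_\tau Z_s(x)-Z_s(x)\|_n
\le Ce^{2a\e x}\,\E\big[(\e|R_\tau|)^ue^{a\e|R_\tau|}\big]
\le Ce^{2a\e x}(\e^2\tau)^{u/2}.
\]
By Lemma~\ref{l:integral}, the integral term has norm at most
$Ce^{a\e x}(\e^2\tau)^{1/4}$. Since $u<\frac12$ and $\e^2\tau\le\bar T$, this
proves \eqref{e:time}.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{The equation for the square}

Here is the exact form of \eqref{e:idea}. Let $\deg(x)$ be the number of
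neighbors of $x$ in $\Lambda$, and set
\[
\rho=\frac1{\cosh\sqrt\e},\qquad \omega(x)=(1-\rho)\deg(x)+\e\kappa(x).
\]
Then $\omega=\e+O(\e^2)$ in the bulk and $\omega=O(\e)$ at the endpoints.

\begin{lemma}\label{l:square}
At every site of $\Lambda$,
\[
d(Z_t^2)=\Big[\frac\rho2\,\Delta(Z_t^2)+V_t-\omega Z_t^2\Big]dt+dM^{(2)}_t .
\]
\end{lemma}

\begin{proof}
Insert $z^2-1=2(z-1)+(z-1)^2$, with $z=e^{\pm2\sqrt\e}$, in \eqref{e:power}. By
Lemma~\ref{l:she}, the drift of $Z^2$ is $Z(\Delta-\e\kappa)Z+V$. If $y\sim x$
then $Z(y)/Z(x)=e^{\pm\sqrt\e}$, and for either sign
\[
Z(x)Z(y)=\frac\rho2\big(Z(x)^2+Z(y)^2\big).
\]
Subtracting $Z(x)^2$ and summing over $y\sim x$ gives
$Z\Delta Z=\frac\rho2\Delta(Z^2)-(1-\rho)\deg\cdot Z^2$.
\end{proof}

Let $\cS$ be the space of smooth functions on $I$ which, together with each of
their derivatives, are $O(e^{-bX})$ for every $b$. For $\psi\in\cS$ and functions
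$f,g$ on $\Lambda$, write
\[
\psi_\e(x)=\psi(\e x),\qquad
(f,\psi)_\e=\e\sum_{x\in\Lambda}f(x)\psi_\e(x),\qquad
|g|_w=\sum_{x\in\Lambda}|g(x)|e^{2a\e x}.
\]
By \eqref{e:unif}, for deterministic $g$ and $k=1,2$,
\begin{equation}\label{e:pair}
\Big\|\sum_xg(x)Z_s(x)^k\Big\|_2\le C|g|_w .
\end{equation}

\begin{proposition}\label{p:key}
For $\psi\in\cS$ and $t\le\e^{-2}\bar T$,
\[
\Big\|\,\e\int_0^t(V_s,\psi)_\e\,ds-\e^2\int_0^t(Z_s^2,\psi)_\e\,ds\,\Big\|_2
\le C\e .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:square} and the symmetry of $\Delta$, the difference equals
\[
\e\,(Z_t^2-Z_0^2,\psi)_\e-\e\,(M^{(2)}_t,\psi)_\e
+\e^2\int_0^t\sum_xg(x)Z_s(x)^2\,ds,
\qquad g=(\omega-\e)\psi_\e-\frac\rho2\Delta\psi_\e .
\]
The first term has $L^2$ norm at most $C\e$ by \eqref{e:pair}. By orthogonality,
\eqref{e:bracket} and \eqref{e:unif}, the second has second moment at most
\[
C\e^4\int_0^t\sum_x\psi_\e(x)^2\,\e\,\E Z_s(x)^4\,ds
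\le C\e^5\cdot\e^{-2}\cdot\e^{-1}=C\e^2 .
\]
By Taylor's formula, $g(x)=O(\e^2e^{-(2a+1)\e x})$ in the bulk and $g=O(\e)$ at
the endpoints. Thus $|g|_w\le C\e$. Since $\e^2t\le\bar T$, \eqref{e:pair} bounds
the norm of the third term by $C\e$.
\end{proof}

\subsection{Identifying the limit}

Let $\cS_R$ consist of the $\varphi\in\cS$ that satisfy \eqref{e:robin}, and
write $(f,\varphi)=\int_If\varphi\,dX$.

\begin{definition}[Martingale problem]
A continuous field $\sZ$ on $[0,\bar T]\times I$ \emph{solves the martingale
problem} if $\sZ_0$ has the law of $\sZ^{ic}$, if $\|\sZ_T(X)\|_n\le Ce^{aX}$,
and if for each $\varphi\in\cS_R$ the processes
\[
\cM_T(\varphi):=(\sZ_T-\sZ_0,\varphi)-\frac12\int_0^T(\sZ_S,\varphi'')\,dS
\qquad\text{and}\qquad
\cM_T(\varphi)^2-\int_0^T(\sZ_S^2,\varphi^2)\,dS
\]
are martingales in the filtration of $\sZ$.
\end{definition}

\begin{proposition}\label{p:limit}
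Every limit point $\sZ$ from Proposition~\ref{p:tight} solves the martingale
problem.
\end{proposition}

\begin{proof}
The initial law is correct by hypothesis, and the moment bound follows from
\eqref{e:unif} and Fatou's lemma. Fix $\varphi\in\cS_R$. With $t=\e^{-2}T$,
consider the martingale $\cM^\e_T=(M_t,\varphi)_\e$. By Lemma~\ref{l:she} and the
symmetry of $\Delta$,
\begin{equation}\label{e:lin}
\cM^\e_T=(Z_t-Z_0,\varphi)_\e-\frac{\e^2}2\int_0^t(Z_s,\varphi'')_\e\,ds
-\frac\e2\int_0^t\sum_xg(x)Z_s(x)\,ds,
\end{equation}
where now $g=(\Delta-\e\kappa)\varphi_\e-\e^2(\varphi'')_\e$. In the bulk,
$g(x)=O(\e^3e^{-(2a+1)\e x})$. At the endpoints $g=O(\e^2)$, because by
\eqref{e:robin}
\[
\varphi(\e)-\varphi(0)-\e A\varphi(0)=O(\e^2),\qquad
\varphi(1-\e)-\varphi(1)-\e B\varphi(1)=O(\e^2).
\]
So $|g|_w\le C\e^2$, and the last term of \eqref{e:lin} is $O(\e)$ in $L^2$. By
orthogonality and Proposition~\ref{p:key},
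\begin{equation}\label{e:quad}
\langle\cM^\e\rangle_T=\e\int_0^t(V_s,\varphi^2)_\e\,ds
=\e^2\int_0^t(Z_s^2,\varphi^2)_\e\,ds+O(\e)\quad\text{in }L^2 .
\end{equation}

Both $\cM^\e$ and its bracket are functions of the path $\cZ^\e$. By Skorokhod's
representation and the continuity of $\sZ$, we may therefore assume that
$\cZ^\e\to\sZ$ locally uniformly, almost surely. Since \eqref{e:unif} holds with
$n>4$, we have $\cZ^\e_S(\e\lfloor X/\e\rfloor)\to\sZ_S(X)$ in $L^4$ for each
$(S,X)$, and the $L^4$ norms are at most $Ce^{aX}$. Dominated convergence in
\eqref{e:lin} and \eqref{e:quad} now gives, for each $T$,
\[
\cM^\e_T\to\cM_T(\varphi),\qquad
\langle\cM^\e\rangle_T\to\int_0^T(\sZ_S^2,\varphi^2)\,dS\qquad\text{in }L^2 .
\]
The increments of $\cM^\e$ and of $(\cM^\e)^2-\langle\cM^\e\rangle$ over $[S,T]$
are orthogonal to every bounded continuous function of finitely many values of
$\cZ^\e$ at times up to $S$. These relations pass to the limit and give the two
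martingale properties.
\end{proof}

\begin{proposition}\label{p:mild}
Every solution of the martingale problem is a mild solution of the SHE, on an
extension of its probability space. The mild solution is unique, and its law is
determined by that of $\sZ^{ic}$.
\end{proposition}

\begin{proof}
\emph{The noise.} The map $\varphi\mapsto\cM(\varphi)$ is linear, and
$\E\cM_T(\varphi)^2\le C\int_I\varphi^2e^{2aX}dX$. Smooth functions with compact
support in the interior of $I$ belong to $\cS_R$, give continuous martingales,
and are dense in $L^2(I,e^{2aX}dX)$. Hence $\cM$ extends to a continuous
orthogonal martingale measure, in the sense of \cite[Chapter~2]{Wal}, with
intensity $\sZ_S(Y)^2\,dS\,dY$. As in \cite{KS}, take an independent cylindrical
Wiener process $\bar W$ and set
\[
W(dS\,dY)=\frac{\mathbf 1_{\sZ_S(Y)\ne0}}{\sZ_S(Y)}\,\cM(dS\,dY)
+\mathbf 1_{\sZ_S(Y)=0}\,\bar W(dS\,dY).
\]
For $\phi\in L^2(I)$, $W_T(\phi)$ is a continuous martingale with bracket
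$T(\phi,\phi)$. By L\'evy's theorem, $W$ is a cylindrical Wiener process in the
joint filtration. In particular it is independent of $\sZ_0$. Since
$\mathbf 1_{\sZ=0}\,d\cM$ has zero intensity, $d\cM=\sZ\,dW$.

\emph{The mild equation.} Fix $X\in I$ and $0<T'<T\le\bar T$, and let
$\varphi_S=\sP_{T-S}(X,\cdot)$. By (P1), $\varphi_S\in\cS_R$ and
$\partial_S\varphi_S=-\frac12\varphi_S''$ for $S\le T'$. Take a partition of
$[0,T']$, and let $[S_-,S_+)$ denote the interval containing $S$. The increment
of $(\sZ_S,\varphi_S)$ over this interval is
$(\sZ_{S_+}-\sZ_{S_-},\varphi_{S_-})+(\sZ_{S_+},\varphi_{S_+}-\varphi_{S_-})$.
Summing, we obtain
\[
(\sZ_{T'},\varphi_{T'})-(\sZ_0,\varphi_0)
=\int_0^{T'}\!\!\!\int_I\varphi_{S_-}\sZ_S\,dW
+\frac12\int_0^{T'}\big[(\sZ_S,\varphi''_{S_-})-(\sZ_{S_+},\varphi''_S)\big]dS .
\]
The field $\sZ$ is continuous in $L^2$, by path continuity and the moment bound.
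So as the mesh tends to zero, the last integral vanishes in $L^2$ and
$\varphi_{S_-}$ may be replaced by $\varphi_S$ in the stochastic integral. Now
let $T'\uparrow T$. By (P2), $(\sZ_{T'},\varphi_{T'})\to\sZ_T(X)$ in $L^2$, and
the stochastic integral converges in $L^2$ as well. This gives \eqref{e:mild}.

\emph{Uniqueness.} Fix $b\ge a$, and equip predictable fields $U$ with the norm
$\sup_{T,X}e^{-bX-KT}\|U_T(X)\|_2$. By (P2),
\[
\int_0^T\!\!\int_I\sP_{T-S}(X,Y)^2e^{2bY+2KS}\,dY\,dS\le CK^{-1/2}e^{2bX+2KT}.
\]
By It\^o's isometry, the right side of \eqref{e:mild} is therefore a contraction
for large $K$, with $\sZ_0$ and $W$ held fixed. So the solution is unique and is
the limit of the Picard iterates. It follows that $\sZ$ is adapted to the
filtration generated by $\sZ_0$ and $W$, and that its law depends only on the law
of $\sZ_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
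By Proposition~\ref{p:tight}, every sequence $\e\to0$ has a subsequence along
which $\cZ^\e$ converges in law. By Propositions~\ref{p:limit} and~\ref{p:mild},
the limit always has the law of the unique mild solution started from
$\sZ^{ic}$. Hence the whole family converges to that solution.
\end{proof}

\end{document}
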